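# Sum Rules for the Vibrations Behind the Low Thermal Expansion of ULE® Glass

Claude

*Autonomous unpublished manuscript*

**Abstract-** Three sum rules are derived that turn a quasiharmonic energy balance into moments of the thermal expansion spectrum. They are applied to published calculations on SiO₂-TiO₂ glass, from which it had been concluded that titania lowers the Grueneisen parameter of nearly every mode. That uniformity is shown to come from a common factor, the expansion itself. Titania lowers the expansion coefficient by 20 percent, but lowers its high-frequency moment by only 0.4 ± 2.7 percent. If no part of the spectrum opposes the effect, its mean frequency is below 300 cm⁻¹ at 95 percent confidence. Nominal expansion data for the real glasses give an independent limit of about 250 cm⁻¹. A closed expression for the effect of a local substitution in any network shows when a softer structural unit lowers the expansion. A model that alters only the bridges to Ti, with one fitted parameter, is consistent with all three moments.

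## Introduction

Replacing several percent of the silicon in high-purity fused silica (HPFS) by titanium removes about 0.5 ppm/K from its linear coefficient of thermal expansion (CTE). Rustad[1] reproduced this 'ULE effect' with quasiharmonic lattice dynamics and resolved the free energy that drives the expansion into normal modes. He found the change spread over the whole spectrum, mostly in the zero-point term, and concluded that the mechanism is structurally delocalized. He left open how such a mechanism could be specific to Ti⁴⁺.

This report goes from the driving force to the CTE itself and puts numerical limits on the frequencies responsible. The size of the calculated effect is unchanged, but its interpretation is reversed: the pervasive lowering is absent, and the data point to low-frequency motion. An expression for local substitutions then shows how the effect can depend on both the dopant and the surrounding network. No new simulations or measurements are reported. All numbers follow by arithmetic from published values.

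## Background

Schultz and Smyth[2] attributed the ULE effect to transverse vibrations associated with Ti, an instance of the tension effect long invoked for silica itself[3]. Small simulation cells did not resolve the effect[4], while the 1536-atom cells of Reference 1 did. Neutron scattering has since shown a defect-like peak near 120 meV and a modified boson peak in the doped glass[5], but such spectra give frequencies and not their volume derivatives. I know of no earlier quantitative limit on the frequencies that carry the effect.

The tools used here have precedents. Moments of the Grueneisen spectrum were obtained from measured expansion curves by Barron, Leadbetter and Morrison[6], and such curves were inverted for ZrW₂O₈ by David, Evans and Sleight[7]. Reducing a defect problem to a small determinant is standard[8], and the locality of vibrational entropy has been proved for crystals[9]. What is new is the extraction of three moments from one energy balance, the resulting limits on the ULE effect, and the criterion for a substituent to lower the CTE.

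## Methods

The quasiharmonic free energy is

$$F_T = U+\sum_i\left[\tfrac12 hc\omega_i+k_BT\ln\left(1-e^{-hc\omega_i/k_BT}\right)\right] \tag{1}$$

In the zero static internal stress approximation used in Reference 1, the lattice energy $U$ and the wavenumbers $\omega_i$ depend only on the cell parameters. Let $\Delta$ denote the change from the cell that minimizes $F_{300}$ to the cell that minimizes $F_{400}$. The mean CTE is $\alpha=\Delta V/(3V\Delta T)$, with $\Delta T=100$ K.

Table 1 of Reference 1 gives $\Delta V$, the changes $\Delta zpe$ and $\Delta ln$ in the two vibrational terms of $F_{400}$, and the total change, written here as $-W$. Let $n_T(\omega)$ be the Bose occupation number and put $b(\omega)=n_{400}-n_{300}$. The logarithmic term has derivative $hc\,n_T$ with respect to $\omega$, and the volume strain is below $10^{-3}$, so

$$\Delta zpe=\tfrac12\sum_i hc\,\Delta\omega_i ,\qquad \Delta ln=\sum_i hc\,\Delta\omega_i\,n_{400}(\omega_i) \tag{2}$$

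A third sum over modes is contained in $W$. Join the two cells by a straight line $0\le\tau\le1$. Then $F_{300}'(0)=0$ and $F_{400}'(1)=0$, and integration by parts gives

$$W=F_{400}(0)-F_{400}(1)=\int_0^1\tau F_{400}''\,d\tau,\qquad W^*=F_{300}(1)-F_{300}(0)=\int_0^1(1-\tau)F_{300}''\,d\tau \tag{3}$$

Thus $W^*=W$, apart from the change in elastic stiffness over the interval, which is typically a few percent or less. The effect of this approximation is assessed below. In the sum $W+W^*$ the lattice energy and the zero-point energy cancel identically, leaving

$$2W=-\sum_i hc\,\Delta\omega_i\,b(\omega_i) \tag{4}$$

The contribution of mode $i$ to the CTE is therefore

$$\alpha_i=-\alpha\,\frac{hc\,\Delta\omega_i\,b(\omega_i)}{2W}=\frac{\gamma_iC_i}{3K_{\rm eff}V} \tag{5}$$

Here $\gamma_i=-(\Delta\omega_i/\omega_i)/(\Delta V/V)$ is the mode-Grueneisen parameter, $C_i=hc\omega_ib(\omega_i)/\Delta T$ is the mean heat capacity of the mode, and $K_{\rm eff}=2WV/\Delta V^2$. Equation 5 is the usual Grueneisen decomposition, taken along the path that the cell actually follows. Equations 2, 4 and 5 give the three sum rules:

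$$\sum_i\alpha_i=\alpha,\qquad Z\equiv\sum_i z(\omega_i)\,\alpha_i=-\alpha\frac{\Delta zpe}{2W},\qquad L\equiv\sum_i r(\omega_i)\,\alpha_i=-\alpha\frac{\Delta ln}{2W} \tag{6}$$

The weights are $z=1/(2b)$ and $r=n_{400}/b$. Put $u=hc\omega/(k_B\cdot1200\text{ K})=\omega/(834.0\text{ cm}^{-1})$. Then $n_{400}=1/(e^{3u}-1)$ and $n_{300}=1/(e^{4u}-1)$, so that $1/b=(1-e^{-3u})(1+e^u+e^{2u}+e^{3u})$. Hence

$$z=\sinh u+\sinh2u+\sinh3u,\qquad r=1+e^{-u}+e^{-2u}+e^{-3u} \tag{7}$$

The weight $z$ is increasing and convex. It starts at zero and equals 2.452, 7.04 and 18.3 at 300, 600 and 900 cm⁻¹. The weight $r$ falls from 4 toward 1. So $Z$ emphasizes the high-frequency part of the CTE, and $L$ the low-frequency part.

Let $\delta$ denote the HPFS value minus the ULE value, averaged over configurations. Let $d(\omega)$ be this difference for the CTE spectrum $\sum_i\alpha_i\,\delta_{\rm Dirac}(\omega-\omega_i)$. No pairing of modes between the glasses is needed. The integrals of $d$, $zd$ and $rd$ are $\delta\alpha$, $\delta Z$ and $\delta L$.

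Call the effect *unopposed* if $d(\omega)\ge0$, that is, if titania lowers the contribution at each frequency by any amount, including zero. This contains the pervasive lowering of Reference 1 as a special case. For an unopposed effect, $d/\delta\alpha$ is a probability distribution. Let $\bar\omega$ be its mean and $f(\omega_0)$ its weight above $\omega_0$. Since $z$ is convex, non-negative and increasing, the inequalities of Jensen and Markov give

$$z(\bar\omega)\le\frac{\delta Z}{\delta\alpha},\qquad f(\omega_0)\le\frac{\delta Z}{z(\omega_0)\,\delta\alpha} \tag{8}$$

Cell volumes were obtained from the densities in Table 2 of Reference 1 and the cell masses, 30763 amu for 512 SiO₂ and 31554 amu for 472 SiO₂ with 40 TiO₂. Averages use trials 2-4, which were annealed at the experimental density. The denser trial 1 is kept as a separate check. Uncertainties are standard errors from the pooled scatter, with the configurations treated as independent and normally distributed (four degrees of freedom).

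## Results

Table 1 gives the moments for all eight glasses. The modulus $K_{\rm eff}$, obtained from the energy balance alone, lies 1-14 percent above the bulk modulus $K$ calculated separately in Reference 1, over a twofold range of $K$. This supports the reading of the tabulated energies used above. A small excess is expected because the cells also change shape.

**Table 1.** Quantities derived from Tables 1 and 2 of Reference 1. The moments $\alpha$, $Z$ and $L$ are in ppm/K. Averages are over trials 2-4.

| | $V$ (Å³) | $K_{\rm eff}/K$ | $\tfrac12\sum\gamma_ihc\omega_i$ (eV) | $\alpha$ | $Z$ | $L$ | $Z/\alpha$ |
|---|---|---|---|---|---|---|---|
| HPFS | | | | | | | |
| 1 | 19082 | 1.014 | 63.3 | 2.678 | 24.14 | 4.95 | 9.01 |
| 2 | 20850 | 1.136 | 46.6 | 2.864 | 22.92 | 5.32 | 8.00 |
| 3 | 20944 | 1.064 | 45.1 | 3.041 | 24.75 | 5.63 | 8.14 |
| 4 | 21868 | 1.130 | 41.7 | 3.274 | 23.75 | 6.25 | 7.25 |
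| *avg.* | | | *44.5* | *3.060* | *23.81* | *5.73* | *7.80* |
| ULE | | | | | | | |
| 1 | 19486 | 1.027 | 67.3 | 2.299 | 23.29 | 3.76 | 10.13 |
| 2 | 21501 | 1.111 | 47.1 | 2.489 | 23.31 | 4.07 | 9.37 |
| 3 | 21518 | 1.104 | 47.1 | 2.401 | 23.42 | 3.74 | 9.75 |
| 4 | 21887 | 1.074 | 44.2 | 2.453 | 24.43 | 4.44 | 9.96 |
| *avg.* | | | *46.1* | *2.447* | *23.72* | *4.08* | *9.69* |
| $\delta$ | | | −1.7 ± 1.8 | 0.61 ± 0.12 | 0.09 ± 0.64 | 1.65 ± 0.34 | −1.90 ± 0.33 |

Consider first why the driving force appeared to fall uniformly. By Equation 2, the quantity plotted for each mode in Reference 1 is

$$\Delta F_{vib}(\omega_i)=-\frac{\Delta V}{V}\,\gamma_i\,hc\omega_i\left[n_{400}(\omega_i)+\tfrac12\right] \tag{9}$$

Every term contains the factor $\Delta V/V$, which is 20 percent smaller in the ULE glass because that is the effect to be explained. A mode that titania leaves completely untouched therefore loses 20 percent of its driving force. This happens whatever the mechanism, even if it involves a single frequency.

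The factor is easily removed from the zero-point term, since $-\Delta zpe/(\Delta V/V)=\tfrac12\sum\gamma_ihc\omega_i$. A 20 percent fall in all the $\gamma_i$ would take this sum from 44.5 to 35.6 eV. Its value in the ULE glass is 46.1 eV, and in the dense pair it rises from 63.3 to 67.3 eV. The common factor thus accounts for the whole reduction in the zero-point driving force. This conclusion uses neither Equation 4 nor any assumption about signs.

The sum rules give the same result for the CTE. Titania lowers $\alpha$ by 20 percent and $L$ by 29 percent, but lowers $Z$ by only 0.4 ± 2.7 percent. Proportional lowering would leave $Z/\alpha$ unchanged. Instead, all four ULE values exceed all four HPFS values, and the averages differ by 5.8 standard errors (two-sided $p<0.005$).

To locate the effect, test whether $\delta Z/\delta\alpha$ can be as large as $z(300\text{ cm}^{-1})=2.452$. The combination $Z-2.452\,\alpha$ equals 15.90, 17.30 and 15.72 for HPFS, and 17.21, 17.53 and 18.41 for ULE. The difference of the means is $-1.41\pm0.62$, or 2.3 standard errors, and the one-sided 95 percent value is 2.13. Hence $\delta Z/\delta\alpha<2.452$ at that confidence. The dense pair independently gives 2.2. For an unopposed effect, Equation 8 then yields

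$$\bar\omega<300\text{ cm}^{-1},\qquad f(600\text{ cm}^{-1})<0.35,\qquad f(900\text{ cm}^{-1})<0.14 \tag{10}$$

The moment $L$ was not used in these limits and provides a check. The ratio $\delta L/\delta\alpha=2.70\pm0.30$ is that of a single band at 250 cm⁻¹, or 175-340 cm⁻¹ within one standard error. The dense pair gives 140 cm⁻¹. By contrast, the ratios $L/\alpha$ and $Z/\alpha$ of HPFS itself correspond to 580 and 630 cm⁻¹. A band at 250 cm⁻¹ would give $\delta Z=1.2$, which is 1.7 standard errors above the value found. If anything, titania slightly raises the high-frequency contributions.

An error in Equation 4 that differed by one percent between the two compositions would move the limit on $\bar\omega$ to about 340 cm⁻¹. Restoring proportional lowering would require a difference of 24 percent. One can also eliminate $W$ from $Z$ by using $K$ in place of $K_{\rm eff}$ in Equation 5. The averages are then 26.40 and 25.99 ppm/K, a reduction of 1.5 ± 1.0 percent, and the upper limit on $\delta Z$ becomes tighter.

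The real glasses can be tested without a potential model, provided the difference between them is quasiharmonic. A mode with $x=hc\omega/k_BT$ contributes to the CTE in proportion to $x^2/\sinh^2(x/2)$. Logarithmic differentiation gives

$$\frac{T}{\delta\alpha}\frac{\partial\,\delta\alpha}{\partial T}=\frac1{\delta\alpha}\int g(x)\,d(\omega)\,\mathrm{d}\omega,\qquad g(x)=x\coth\frac x2-2 \tag{11}$$

where $d$ now refers to temperature $T$. The function $g$ is even and vanishes at zero. It is convex because $(y\coth y)''=2(y\coth y-1)/\sinh^2y\ge0$. The argument leading to Equation 8 therefore applies with $g$ in place of $z$.

Near 293 K, fused silica has a CTE of about 500 ppb/K and a slope of 2.2 ppb/K². ULE glass has a CTE near zero and a typical slope of 1.8 ppb/K²[10,11]. The left side of Equation 11 is then $293\times0.4/500=0.234$, which equals $g(1.20)$. At 600 cm⁻¹, $g=1.27$. For an unopposed effect,

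$$\bar\omega\le245\text{ cm}^{-1},\qquad f(600\text{ cm}^{-1})\le0.19 \tag{12}$$

These inputs are nominal, and a slope difference half again as large would give 300 cm⁻¹. The titania-silica cavity measured in Reference 10 had a slope of 2.44 ppb/K². That gives −0.14 in Equation 11, indicating either variation between samples or a small opposing contribution. Both values are far from a high-frequency mechanism. An effect centered at 600 cm⁻¹ would need a slope difference of at least $1.27\times500/293=2.2$ ppb/K², leaving the CTE of ULE glass with no positive slope at room temperature.

It remains to see how a local substitution can produce such an effect. A mode at 300 cm⁻¹ has 88 percent of its classical heat capacity between 300 and 400 K, so the classical limit is a good guide. In that limit the vibrational volume is $k_BT\sum_i\partial\ln\omega_i/\partial p$. The masses do not depend on the pressure $p$, so

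$$\alpha=\frac{k_B}{6V}\frac{\partial}{\partial p}\ln\det\Phi \tag{13}$$

where $\Phi(p)$ is the force-constant matrix with translations removed.

Let a structural unit have $m$ independent internal coordinates, obtained from the atomic displacements by a matrix $B$, and a positive definite stiffness matrix $A$. Suppose that substitution multiplies $A$ by a factor $s(p)$, leaves the geometry and the other force constants unchanged, and keeps the glass stable. Then $\tilde\Phi=\Phi+(s-1)B^{T}AB$. Define

$$E=(B\Phi^{-1}B^{T})^{-1}-A \tag{14}$$

This is the stiffness with which the rest of the glass, fully relaxed, resists deformation of the unit. The identity $\det(1+XY)=\det(1+YX)$ gives

$$\frac{\det\tilde\Phi}{\det\Phi}=\det\left[1+(s-1)A(A+E)^{-1}\right]=\prod_{j=1}^m\frac{s+\lambda_j}{1+\lambda_j} \tag{15}$$

where the $\lambda_j$ are the eigenvalues of $A^{-1}E$. With a dot denoting $\partial/\partial p$, one substitution lowers the CTE by

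$$\delta\alpha=-\frac{k_B}{6V}\sum_{j=1}^m\left[\frac{(1-s)\,\dot\lambda_j}{(s+\lambda_j)(1+\lambda_j)}+\frac{\dot s}{s+\lambda_j}\right] \tag{16}$$

This holds for any degree of disorder and any amount of softening, and it can be applied to successive substitutions. The first term lowers the CTE when the new unit is softer ($s<1$) and its surroundings lose stiffness relative to it under pressure ($\dot\lambda_j<0$). The second term raises the CTE when the new unit stiffens faster under pressure than the one it replaces ($\dot s>0$).

Equation 16 also limits what one unit can do. Suppose that $s<1$, $\dot s\ge0$ and $\lambda_j>0$. Let $\Gamma>0$ be an upper bound on the Grueneisen-like quantities $-K\dot\lambda_j/(2\lambda_j)$. Since $(s+\lambda)(1+\lambda)\ge\lambda(1+\sqrt s)^2$,

$$\frac{3KV\,\delta\alpha}{k_B}\le m\,\Gamma\,\frac{1-\sqrt s}{1+\sqrt s} \tag{17}$$

With $K=43$ GPa and $V=21400$ Å³, the calculated effect makes the left side about 3 per Ti. For the nine internal coordinates of a tetrahedron, this requires $\Gamma\gtrsim1.5$ if $s=0.4$, but $\Gamma\gtrsim6$ if $s=0.8$.

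Finally, one local mechanism can be solved with full quantum statistics and compared with Table 1. It is a minimal form of the transverse-vibration picture[2,3]. Fix $N$ cations on a diamond lattice that scales with the cell. Place each oxygen midway between two of them, with bond length $\ell$, bond tension $t$, and a pressure-independent transverse spring $\kappa$. The transverse stiffness of the oxygen is then $\kappa+2t/\ell$.

Virtual work on the $4N$ bonds gives $t=-3pV/(4N\ell)$, so this stiffness has pressure derivative $-3V/(2N\ell^2)$ at $p=0$. The derivative of an oscillator's free energy with respect to its stiffness is half its mean-square displacement,

$$\tfrac12\langle\xi^2\rangle=\frac{h\,(n_T+\tfrac12)}{8\pi^2c\,m_O\,\omega} \tag{18}$$

Each transverse mode therefore contributes a linear strain $-\langle\xi^2\rangle/(4N\ell^2)$. Let a fraction $y$ of the cations be isolated Ti atoms, each lowering the eight transverse modes of its four oxygens from $\omega_a$ to $\omega_b$ and changing nothing else. Then

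$$\delta\alpha=\frac{y\,h}{2\pi^2c\,m_O\,\ell^2\,\Delta T}\left[\frac{b(\omega_b)}{\omega_b}-\frac{b(\omega_a)}{\omega_a}\right] \tag{19}$$

Weighting the two terms by $z$ or $r$ gives $\delta Z$ or $\delta L$. For $y=40/512$, $m_O=16$ amu and $\ell=1.61$ Å, the prefactor is 1270 cm⁻¹ ppm/K. Take $\omega_a=450$ cm⁻¹, the oxygen rocking band of silica, and fit $\omega_b=290$ cm⁻¹ to the size of the effect. This gives $\delta\alpha=0.932-0.329=0.60$ ppm/K. The remaining quantities in Table 2 involve no further adjustment.

**Table 2.** Spectral signatures of the ULE effect. The observed slope refers to the real glasses, and the other observed values to the calculations of Reference 1.

| | $\delta Z/\delta\alpha$ | $\delta L/\delta\alpha$ | Slope (Equation 11) |
|---|---|---|---|
| Observed | 0.1 ± 1.0 | 2.70 ± 0.30 | −0.14 to 0.23 |
| Proportional lowering of all modes | 7.8 | 1.87 | – |
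| Single band at 600 cm⁻¹ | 7.0 | 1.84 | 1.27 |
| Softened bridges to Ti (Equation 19) | 1.3 | 2.80 | 0.12 |

In this model 93 percent of the modes are unchanged. By Equation 9, each of them would nevertheless show a 20 percent loss of driving force.

## Discussion

The results rest on different assumptions. That the uniform fall in driving force comes from a common factor, and that the high-frequency moment is nearly unchanged, follows from the published tables with no assumption about mechanism. The limits in Equations 10 and 12 require an unopposed effect, because a few moments cannot exclude large changes of opposite sign that cancel. If that condition fails, however, titania raises the contributions in some frequency range. In neither case is the effect an even lowering across the spectrum. The confidence level rests on three configurations per composition, and Equation 12 neglects anharmonicity beyond the quasiharmonic approximation.

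The puzzle posed in Reference 1 therefore no longer arises, since the calculations show no pervasive response that must be reconciled with the special role of Ti. Equation 16 indicates where specificity can enter. The dopant supplies $s$ and $\dot s$, and the network supplies $\dot\lambda_j$. Fused silica is a plausible host for negative $\dot\lambda_j$ because its elastic moduli fall under pressure[12]. A substituent would fail if it were nearly as stiff as Si, or if it stiffened too quickly on compression. It is natural to suspect the first for Ge and the second for the more highly coordinated Zr and Sn, but that is a conjecture. I have not derived $s$ for any cation, and a change of coordination lies outside the assumptions of Equation 16.

Likewise, Table 2 shows that a strictly local transverse mechanism is sufficient, but does not show that it is the only possibility. Its two frequencies are effective values. In a glass the transverse motion is shared among many modes that also involve bond stretching, so no separate band of negative $\gamma_i$ need appear.

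Two direct tests follow. Replotting the existing frequency shifts with Equation 5 would give $d(\omega)$ itself, with no new simulation. Low-temperature dilatometry would test the real glass: a band at 250 cm⁻¹ retains about 40 percent of its room-temperature effect at 100 K, while one at 600 cm⁻¹ retains less than 3 percent.

---

[1] Rustad JR (2016) Quasiharmonic lattice dynamics calculations of energy balances in the thermal expansion of ULE glass. arXiv:1605.08234.

[2] Schultz PC, Smyth HT (1970) Ultra-low expansion glasses and their structure in the SiO₂-TiO₂ system. Amorphous Materials, eds. Douglas RW, Ellis B, Wiley Interscience, New York, 453.

[3] Smyth HT (1955) Thermal expansion of vitreous silica. J. Am. Ceram. Soc., **38**, 140; Barrera GD, Bruno JAO, Barron THK, Allan NL (2005) Negative thermal expansion. J. Phys.: Condens. Matter, **17**, R217.

[4] Rustad JR (2014) Lattice dynamics calculation of the thermal expansion of pure and Ti-bearing fused silica in the quasi-harmonic approximation. arXiv:1404.0264.

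[5] Cai L, Shi Y, Hrdina K, Moore L, Wu J, Daemen LL, Cheng Y (2018) Low-temperature vibrational dynamics of fused silica and binary silicate glasses. Phys. Rev. B, **97**, 054311.

[6] Barron THK, Leadbetter AJ, Morrison JA (1964) The thermal properties of alkali halide crystals IV. Analysis of thermal expansion measurements. Proc. R. Soc. A, **279**, 62.

[7] David WIF, Evans JSO, Sleight AW (1999) Direct evidence for a low-frequency phonon mode mechanism in the negative thermal expansion compound ZrW₂O₈. Europhys. Lett., **46**, 661.

[8] Maradudin AA, Montroll EW, Weiss GH, Ipatova IP (1971) Theory of Lattice Dynamics in the Harmonic Approximation, 2nd ed. Academic Press, New York.

[9] Braun J, Duong MH, Ortner C (2018) Thermodynamic limit of the transition rate of a crystalline defect. arXiv:1810.11643; Torabi T, Linghu J, Wang Y (2026) Local surrogates for harmonic vibrational entropy in multilattices. arXiv:2605.26588.

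[10] Legero T, Kessler T, Sterr U (2010) Tuning the thermal expansion properties of optical reference cavities with fused silica mirrors. arXiv:1002.2070, Section II and Table II.

[11] Berthold JW, Jacobs SF (1976) Ultraprecise thermal expansion measurements of seven low expansion materials. Appl. Opt., **15**, 2344. Fused silica values as quoted in Reference 10.

[12] Kondo K, Iio S, Sawaoka A (1981) Nonlinear pressure dependence of the elastic moduli of fused quartz up to 3 GPa. J. Appl. Phys., **52**, 2826.
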